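\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\ep}{\epsilon}
\newcommand{\bk}{{\bf k}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Lorenz attractor in the kinetic equation of dry active nematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the noise-free kinetic equation of Shi and Ma for active nematics is chaotic, without closing its moment hierarchy. For excluded-volume rods with weakly anisotropic diffusion, there is an open set of densities and periodic boxes in which the isotropic state and the homogeneous nematic states are all unstable, and an open set of initial conditions is drawn to a Lorenz attractor. The motion comes from three resonant density bands and the torque they exert on the director, which we calculate. At the same densities, every sufficiently large square box has positive topological entropy.
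\end{abstract}

\maketitle

Shaken rods, and other particles that shuttle along their own axis, can align without moving in a common direction~\cite{early}. Near the onset of order these dry active nematics form dense bands that bend, break and reconnect. Shi and Ma~\cite{SM} proposed that this motion needs no noise. They introduced a deterministic kinetic equation and found, from a truncated moment expansion, that its homogeneous nematic state is unstable near threshold. Their numerical solutions were aperiodic, and they compared them with the flow of Lorenz~\cite{Lorenz}. Later work supported this picture at the kinetic~\cite{SCM} and hydrodynamic~\cite{hydro} levels. The strongest analytical result is due to Ngo {\it et al.}~\cite{Ngo}, who showed that the band solution of the closed hydrodynamic equations is always unstable to long undulations. Cai {\it et al.}~\cite{Cai} found numerically a second band instability for excluded-volume alignment and identified the terms that cause it. However, the instability of particular steady states does not determine the long-time motion. As far as we know, the evidence for chaos has remained numerical at both levels of description.

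Here we prove that the full kinetic equation has a strange attractor. We first choose a box in which three density waves become marginal together, and reduce the equation exactly to their amplitudes and the director angle. We then calculate the coefficients of the reduced system and show that it contains the Shimizu--Morioka equations~\cite{Shimizu}. Looking for chaos near a triple zero eigenvalue, and the role of these equations as its normal form, are established ideas~\cite{triple}. Our contribution is to find such a degeneracy in the kinetic equation and to verify the conditions that make the chaos attracting.

The distribution $f({\bf r},\phi,t)$ of rods with axis ${\bf u}=(\cos\phi,\sin\phi)$ is $\pi$-periodic in $\phi$ and obeys~\cite{SM}
\begin{equation}\label{kin}
\begin{aligned}
\partial_t f={}&\nabla\cdot[D_\|{\bf uu}+D_\perp({\bf I}-{\bf uu})]\nabla f\\
&+D_r\partial_\phi(\partial_\phi f+f\partial_\phi w).
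\end{aligned}
\end{equation}
Let $f_n=\int_0^{2\pi}fe^{2in\phi}d\phi/\rho^*$, where $\rho^*$ is the threshold density. Up to a term independent of $\phi$, the potential is $w=-\sum_{m\ne0}w_mf_me^{-2im\phi}$, with real $w_m=w_{-m}$ and $w_1=1$. We assume $w_m=O(m^{-2})$, $w_m<1$ for $m\ge2$, and $0\le w_2<1/2$. The excluded-volume potential of Ref.~\cite{SM} has $w_m=3/(4m^2-1)$, so that $w_2=1/5$. The anisotropy is $D_0=(D_\|-D_\perp)/(D_\|+D_\perp)$. The shift $\phi\to\phi+\pi/2$ reverses its sign, so we take $D_0>0$. The box is a parallelogram with periodic boundaries, and the phase space consists of the $H^2$ functions of given mass.

Our result is the following. {\it Let $w_2>w_*=(25-2\sqrt{73})/74\simeq0.107$, as for excluded volume. For every sufficiently small $D_0>0$ there is a nonempty open set of mean densities and boxes for which:}

(i) {\it The isotropic state is linearly unstable, and so is the homogeneous nematic state that branches from it, for every direction of the director.}

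(ii) {\it Equation~\eqref{kin} has an attractor made of the spatial translates of a Lorenz attractor. It attracts an open set of positive initial data. Apart from a meagre subset, none of these data converge to a steady state.}

{\it Both properties persist under small changes of $D_0$. Moreover:}

(iii) {\it At each of these densities, Eq.~\eqref{kin} has a compact invariant set of positive topological entropy in every sufficiently large square box. Such an interval of densities also exists for $0\le w_2<w_*$, which includes the Maier--Saupe potential.}

(iv) {\it For $w_2>w_*$ there is another open set of densities and boxes where} (i) {\it holds and an inhomogeneous steady state is asymptotically stable up to translations.}

Besides standard invariant manifold theory~\cite{CM}, we use one published theorem. Capi\'nski, Turaev and Zgliczy\'nski~\cite{CTZ} proved, with computer assistance, that the system
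\begin{equation}\label{shim}
\dot X=Y,\quad \dot Y=X-\lambda Y-XZ,\quad \dot Z=-\alpha Z+X^2
\end{equation}
has a Lorenz attractor for a nonempty open set of positive $(\alpha,\lambda)$. The term refers to the geometric model~\cite{ABS}. Such an attractor has positive topological entropy and sensitive dependence on initial conditions. It has a trapping region whose only equilibrium is a saddle with one unstable direction. These properties survive every $C^2$-small perturbation of the vector field, symmetric or not.

We begin with the moment hierarchy. Measure time in units of $1/D_r$ and length in units of $[(D_\|+D_\perp)/2D_r]^{1/2}$, and put $\partial=\partial_x+i\partial_y$. Then Eq.~\eqref{kin} reads
\begin{equation}\label{mom}
\begin{aligned}
\partial_tf_n={}&\Delta f_n+\tfrac12D_0(\partial^2f_{n-1}+\bar\partial^2f_{n+1})\\
&-4n^2f_n+4n\textstyle\sum_m mw_mf_mf_{n-m}.
\end{aligned}
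\end{equation}
Define $\nu=1/(2-2w_2)$, $g=1-\nu\in(0,\frac12]$ and $\ep=D_0/g$. We substitute
\[
f_0=1+g\ep^2r,\quad f_1=\ep q,\quad f_2=\ep^2p,\quad f_{n\ge3}=\ep^3p_n,
\]
and rescale time and space so that $\partial_t$ and $\Delta$ each acquire a factor $4g\ep^2$. This gives
\begin{subequations}\label{sc}
\begin{align}
&\partial_tr=\Delta r+\re\bar\partial^2q,\label{sca}\\
&\partial_tq=\Delta q+rq-\bar qp/\nu+\tfrac12g\ep^2(g\partial^2r+\bar\partial^2p)\nonumber\\
&\qquad\quad+C_1\ep^2\bar pp_3+O(\ep^3),\label{scb}\\
&\tfrac12g\ep^2(\partial_tp-\Delta p-\tfrac12g\partial^2q)=q^2-p/\nu\nonumber\\
&\qquad\quad+\ep^2(C_2rp+C_3\bar qp_3)+O(\ep^3),\label{scc}\\
&g\ep^2n^{-2}\partial_tp_n=(w_n-1)p_n+C_4\delta_{n3}qp+O(\ep).\label{scd}
\end{align}
\end{subequations}
The $C_j$ are real constants. The terms not displayed are polynomial in $\ep$ and at most quadratic in the fields, and none of them is discarded. At $\ep=0$ we have $p=\nu q^2$ and
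\begin{equation}\label{lim}
\partial_tr=\Delta r+\re\bar\partial^2q,\quad
\partial_tq=\Delta q+(r-|q|^2)q.
\end{equation}
We fix the mass by $\langle r\rangle=s^2$ with $s>0$, where the brackets denote a spatial average. The mean density then exceeds $\rho^*$, so the isotropic state is unstable. Equation~\eqref{lim} has the nematic states $q=se^{2i\theta}$, where $\theta$ is the director angle. By the implicit function theorem they continue to a circle of homogeneous steady states of Eq.~\eqref{sc}, analytic in $\ep$.

Next we study their linear stability. Let $k_\|$ and $k_\perp$ be the components of a wave vector $\bk\ne0$ along $(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$, and set
\[
c_\bk=(k_\perp^2-k_\|^2)/k^2,\qquad d_\bk=k^2+2s^2-sc_\bk .
\]
The growth rates for Eq.~\eqref{lim} are $-k^2$ and the two roots of
\begin{equation}\label{disp}
\sigma^2+2(k^2+s^2)\sigma+k^2d_\bk=0 .
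\end{equation}
A mode is therefore unstable exactly when $d_\bk<0$. This is the small-anisotropy form of the instability of Ref.~\cite{SM}. At $\bk=0$ and fixed mass the rates are $-2s^2$ and $0$. The latter belongs to the director and vanishes for all $\ep$.

These rates control the whole spectrum when $\ep$ is small. To see this, linearize Eq.~\eqref{mom} and give a perturbation $h_n$ of wave vector $\bk$ the norm $\|h\|^2=\ep^{-2}|h_0|^2+\sum_{n\ne0}|h_n|^2$. In $\frac12\frac{d}{dt}\|h\|^2$, the anisotropic diffusion is at most $g/\sqrt8+O(\ep)$ times the isotropic one in size. Together they contribute at most $-2g\ep^2k^2\|h\|^2$. In the steady state $f_{\pm1}=O(\ep)$, while $f_0-1$ and the $\ell^2$ norm of the higher moments are $O(\ep^2)$. By Young's convolution inequality, the rotational terms contribute at most
\[
-C^{-1}\|h\|_*^2+C\ep\|h\|_*\|h\|+C\ep^2\|h\|^2\le C'\ep^2\|h\|^2,
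\]
where $\|h\|_*^2=\sum_{|n|\ge2}n^2|h_n|^2$. In scaled units, $\re\sigma\le C''-k^2/2$, so only bounded $k$ matter. For bounded $k$ the operator is a small relatively bounded perturbation of the diagonal operator $-4n^2(1-w_n)$, which has three zero eigenvalues and a gap. All but three of the scaled rates thus have real parts tending to $-\infty$. The remaining three are found by eliminating $p$ and $p_n$ from the linearized Eq.~\eqref{sc}. They are the roots of a $3\times3$ determinant that is analytic in $\sigma$, $\ep$ and the parameters, and differs from that of Eq.~\eqref{lim} by $O(\ep^2)$.

We now choose the box. Let its reciprocal lattice be generated by $\bk_1=(P,Q)$ and $\bk_2=(-P,Q)$ with $P,Q>0$, and put $\bk_3=\bk_1+\bk_2$. An index $j$ will stand for $\bk_j$. The parameters are $s$, $K=P^2+Q^2$ and $c=(Q^2-P^2)/K$. At $\theta=0$ we have $c_1=c_2=c$ and $c_3=1$, and we require
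\begin{equation}\label{cond}
\begin{gathered}
d_1=d_2=K+2s^2-sc=0,\\
d_3=2K(1+c)+2s^2-s=0,\qquad 1+c-6s=0 .
\end{gathered}
\end{equation}
The last condition will switch off a quadratic coupling. Elimination gives $c=6s-1$, $K=s(4s-1)$ and $48s^2-10s-1=0$. The positive root is simple, so Eq.~\eqref{cond} has the nondegenerate solution
\begin{equation}\label{point}
s=\frac{5+\sqrt{73}}{48}\simeq0.28217,\quad c\simeq0.6930,\quad K\simeq0.03631 .
\end{equation}
For excluded volume the mean density is then close to $(1+0.21D_0^2)\rho^*$, inside the unstable region of Ref.~\cite{SM}.

Every other nonzero lattice vector $(lP,l'Q)$, where $l$ and $l'$ have equal parity, has $d_\bk>0$. Indeed, if $l'=0$ then $c_\bk=-1$. If $|l'|=1$ the vector is longer than $\bk_1$ and has $c_\bk<c$. If $|l'|\ge2$ it is longer than $\bk_3$ and has $c_\bk\le1$. Let $\mu$ and $\mu_3$ be the exact growth rates of $\bk_{1,2}$ and $\bk_3$ at $\theta=0$. For small $\ep$ they vanish together on a {\it critical curve} in $(K,c,s)$, within $O(\ep^2)$ of the curve $d_1=d_3=0$. On this curve, near the point \eqref{point}, the only neutral modes are $\pm\bk_{1,2,3}$ and the director. All other modes are damped.

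No other director is stable in this box. A mode is unstable when $\cos2(\theta-\vartheta_\bk)>2s+k^2/s$, where $\vartheta_\bk$ is the director angle perpendicular to $\bk$. At the point \eqref{point} we find
\[
\begin{array}{cccc}
\bk&\vartheta_\bk&2s+k^2/s&\text{unstable for }\theta\text{ in}\\ \hline
(-P,Q)&23.07^\circ&0.6930&(0^\circ,46.1^\circ)\\
(-3P,Q)&51.95^\circ&0.8510&(36.2^\circ,67.7^\circ)\\
(2P,0)&90^\circ&0.6433&(65.1^\circ,114.9^\circ)
\end{array}
\]
These intervals cover $0<\theta\le90^\circ$, and reflection covers the negative angles. Near $\theta=0$, Eq.~\eqref{disp} gives the rates of $\bk_{1,2}$ as $\sigma_{1,2}=\mu\mp\gamma\theta+O(\theta^2)$, where at $\ep=0$
\begin{equation}\label{gam}
\gamma=\frac{4sPQ}{Km_1}>0,\qquad m_j=1+\frac{sc_j}{k_j^2}>0 .
\end{equation}
Hence $\sigma_2\ge\mu$ on an interval $[0,\theta_0]$ that is independent of small $\ep$. On the compact interval $[\theta_0,90^\circ]$ the instability persists by continuity. So (i) holds for small $\ep$ at all parameters near the point \eqref{point} that have $\mu>0$.

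Where does the system go once it leaves these states? At fixed $\ep>0$, Eq.~\eqref{kin} is a semilinear parabolic equation on $H^2$. Near a point of the critical curve it has an exponentially attracting seven-dimensional center manifold. This manifold respects the symmetries and is $C^N$ in the state and the parameters, for any chosen $N$~\cite{CM}. As coordinates $z$ on it we take $\theta=\frac12\arg\langle q\rangle$ and the Fourier coefficients $A_j$ of $u=\re(e^{-2i\theta}q)$ at $\bk_j$.

Symmetry fixes the form of the reduced equations. Translations allow only $A_1$ and $A_3\bar A_2$ in $\dot A_1$, and only $A_3$ and $A_1A_2$ in $\dot A_3$, each multiplied by invariants. The inversion ${\bf r}\to-{\bf r}$ conjugates the $A_j$ and makes all coefficients real. The reflection $x\to-x$, $\phi\to-\phi$ exchanges $A_1$ and $A_2$ and reverses $\theta$. Finally, $\dot\theta=0$ when all $A_j$ vanish. Give $A_3$ weight one and $A_1,A_2,\theta$ weight two. Up to terms of weight five or more,
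\begin{equation}\label{amp}
\begin{aligned}
\dot A_1&=(\mu-\gamma\theta-b|A_3|^2)A_1+\beta A_3\bar A_2,\\
\dot A_2&=(\mu+\gamma\theta-b|A_3|^2)A_2+\beta A_3\bar A_1,\\
\dot A_3&=(\mu_3-a|A_3|^2)A_3+\beta_3A_1A_2,\\
\dot\theta&=\tau_3\theta|A_3|^2+\tau(|A_1|^2-|A_2|^2).
\end{aligned}
\end{equation}

On the critical curve these coefficients may be expanded in $\ep$, although the limit $\ep\to0$ is singular. Write Eq.~\eqref{sc} as ${\cal M}\partial_t\Psi={\cal F}(\Psi)$. On any finite set of wave vectors, the linear map ${\cal M}$ and the quadratic polynomial ${\cal F}$ are bounded on sequences square summable in $n$, and are polynomial in $\ep$. The manifold $\Psi=H(z)$ and the reduced field $\dot z=G(z)$ satisfy ${\cal M}\,DH\,G={\cal F}(H)$. Since $G$ has no linear part, their Taylor terms of degree $l\ge2$ obey
\[
D{\cal F}\,H_l-{\cal M}H_1G_l=\text{terms fixed at lower degrees},
\]
together with the normalization of $H_l$ imposed by the definition of $z$. This linear system involves finitely many wave vectors. It is invertible at $\ep=0$, because $p$ and $p_n$ can be eliminated and the zero eigenvalue of each neutral mode is simple. Every Taylor coefficient is therefore analytic in $\ep$ and along the curve, and at $\ep=0$ it equals that of Eq.~\eqref{lim}.

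Equation~\eqref{lim} preserves each subspace $q=e^{2i\theta}u$ with $u$ real and $\theta$ constant. By uniqueness of the Taylor coefficients, $q$ has uniform phase and $\dot\theta=0$ on the center manifold at $\ep=0$. At $\theta=0$ put $u=s+\tilde u$ and $r=s^2+\tilde r$. For $\bk\neq0$,
\begin{equation}\label{real}
\begin{aligned}
\tilde r_\bk&=c_\bk\tilde u_\bk-k^{-2}\partial_t\tilde r_\bk,\\
\partial_t(\tilde u_\bk+sk^{-2}\tilde r_\bk)&=-d_\bk\tilde u_\bk+[\tilde r\tilde u-3s\tilde u^2-\tilde u^3]_\bk .
\end{aligned}
\end{equation}
For $\bk=0$ we have $\tilde r_0=0$, and the second equation holds with $d_0=2s^2$ and without the term $sk^{-2}\tilde r_\bk$. At second order, Eq.~\eqref{real} gives
\begin{equation}\label{beta}
m_1\beta=1+c-6s,\qquad m_3\beta_3=2c-6s .
\end{equation}
Thus $\beta$ has a simple zero on the critical curve at the point \eqref{point}, and there $m_3\beta_3=-2(1-3s)<0$. This zero persists for small $\ep$, and we work near it from now on. The numbers $(\mu,\mu_3,\beta)$ are then local coordinates in the space of parameters $(K,c,s)$.

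To find $a$ and $b$, set $A_2=0$. Since $\beta=0$, all time derivatives are then of third order. The second-order fields at $\bk_1\pm\bk_3$ vanish, because their source is proportional to $1+c-6s$. The other fields that we need are
\[
\tilde u_0=\frac{1-3s}{s^2}|A_3|^2,\qquad
\tilde u_{2\bk_3}=\tilde r_{2\bk_3}=\frac{1-3s}{3s(1-2s)}A_3^2,
\]
where we omit the part of $\tilde u_0$ proportional to $|A_1|^2$. The third-order terms of Eq.~\eqref{real} give
\begin{equation}\label{ab}
\begin{aligned}
m_3a&=3+\frac{(6s-1)(1-3s)}{s^2}-\frac{2(1-3s)^2}{3s(1-2s)}\simeq4.21,\\
m_1b&=6+\frac{(6s-c)(1-3s)}{s^2}\simeq7.93 .
\end{aligned}
\end{equation}

The torques $\tau$ and $\tau_3$ first appear at order $\ep^2$. In the frame of the director write $e^{-2i\theta}q=u+iv$, $e^{-4i\theta}p=u_2+iv_2$ and $e^{-2i\theta}\partial^2=(\partial_\|+i\partial_\perp)^2$. The following identities hold between Taylor series in $z$. At $\ep=0$ the quantities $v$, $v_2$ and $\dot\theta$ vanish, $u_2=\nu u^2$, and $e^{-6i\theta}p_3$ is real. Neither Eqs.~\eqref{sca}--\eqref{scc} nor the critical parameters contain a term linear in $\ep$. Hence $v$, $v_2$ and $\dot\theta$ are $O(\ep^2)$, and the terms with $C_1,C_2,C_3$ have no imaginary part at this order. Up to $O(\ep^3)$, the imaginary part of Eq.~\eqref{scc} is
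\[
v_2=2\nu uv+\tfrac12\nu g^2\ep^2u_{\|\perp},
\]
where $u_{\|\perp}=\partial_\|\partial_\perp u$. The imaginary part of Eq.~\eqref{scb} then becomes
\[
\begin{aligned}
\partial_tv+2\dot\theta u={}&\Delta v+(r-u^2)v\\
&+\ep^2[g^2r_{\|\perp}-g\nu(u^2)_{\|\perp}-\tfrac12g^2uu_{\|\perp}].
\end{aligned}
\]
Multiply this by $u$, subtract $v$ times $\partial_tu=\Delta u+(r-u^2)u+O(\ep^2)$, and average. We obtain
\begin{equation}\label{torque}
2\dot\theta\langle u^2\rangle+\langle u\partial_tv-v\partial_tu\rangle
=D_0^2\langle u_{\|\perp}(r-\chi u^2)\rangle+O(\ep^3),
\end{equation}
with $\chi=\frac12+\nu/g=\frac12+(1-2w_2)^{-1}$.

The second average on the left has no term quadratic in the $A_j$. This is because $\langle v\rangle=0$, and at linear order $u$ and $v$ grow at the same real rate $\sigma_j(\theta)$ on each mode. Also $\tilde r_{\bk_j}=c_jA_j/(1+\sigma_j/k_j^2)$ at linear order. The part of $\dot\theta$ quadratic in the $A_j$ is therefore
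\[
\frac{D_0^2}{s^2}\sum_{j=1}^3k_{j\|}k_{j\perp}\Big(2\chi s-\frac{c_j}{1+\sigma_j/k_j^2}\Big)|A_j|^2+O(\ep^3).
\]
Since $\sigma_j(0)=0$ and $k_{3\|}k_{3\perp}=4Q^2\sin\theta\cos\theta$, we find
\begin{equation}\label{taus}
\begin{aligned}
\tau&=D_0^2s^{-2}PQ\,(2\chi s-c)+O(\ep^3),\\
\tau_3&=4D_0^2s^{-2}Q^2(2\chi s-1)+O(\ep^3).
\end{aligned}
\end{equation}
For $w_2\ge0$ we have $2\chi s-c\ge1-3s>0$. The factor $2\chi s-1$ is positive exactly when $2\chi>\sqrt{73}-5$, that is, when $w_2>w_*$. Excluded volume gives $2\chi=13/3$. We assume $w_2>w_*$ and now fix $\ep$ so small that
\begin{equation}\label{signs}
a,\ b,\ \gamma,\ \tau,\ \tau_3>0,\qquad \beta_3<0,\qquad |\tau_3|<b .
\end{equation}

How do these signs produce chaos? Introduce a second small parameter $\eta>0$ by $\mu_3=a\eta^2$, $\beta=B\eta$ and $\mu=M\eta^2$, and write
\[
A_3=\eta\xi,\quad A_1=\eta^2(V+U),\quad \bar A_2=\eta^2(V-U).
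\]
Replace $\theta$ by $\eta^2\theta$, and let a prime denote the derivative with respect to $\eta^2t$. Where $\xi U\ne0$, a unique translation makes $\xi$ and $U$ positive. Modulo translations, Eq.~\eqref{amp} with all its remainders becomes
\begin{equation}\label{five}
\begin{aligned}
\xi'&=a\xi(1-\xi^2)+\eta|\beta_3|(U^2-|V|^2)+O(\eta^2),\\
U'&=(M-b\xi^2-B\xi)U-\gamma\theta\,\re V+O(\eta),\\
V'&=(M-b\xi^2+B\xi)V-\gamma\theta U\\
&\quad+i\gamma\theta V\,\im V/U+O(\eta),\\
\theta'&=\tau_3\xi^2\theta+4\tau U\,\re V+O(\eta).
\end{aligned}
\end{equation}
The right sides are as smooth as we wish in all variables, including $\eta$ at $\eta=0$. The symmetries that remain are $V\to\bar V$ and $(V,\theta)\to(-V,-\theta)$.

Consider equilibria with $V=\theta=0$ and $U=U_0$. Given $(U_0,B,\eta)$, the first two equations determine $\xi=1+O(\eta)$ and $M=b+B+O(\eta)$, so we can use $U_0$ as a parameter in place of $M$. By symmetry the Jacobian splits into three blocks. At $\eta=0$, $\im V$ has the rate $2B$, and the block of $(\re V,\theta)$ is
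\[
J=\begin{pmatrix}2B&-\gamma U_0\\4\tau U_0&\tau_3\end{pmatrix}.
\]
Its trace and determinant both vanish at $B=-\tau_3/2$ and $U_0=U_*=|\tau_3|/(2\sqrt{\gamma\tau})$. Near this point they are independent functions of $(B,U_0)$. The block of $(\xi,U)$ is
\[
\begin{pmatrix}-2a+O(\eta)&2\eta|\beta_3|U_0+O(\eta^2)\\-(2b+B)U_0+O(\eta)&O(\eta^2)\end{pmatrix}.
\]
The last entry is $O(\eta^2)$ because terms of $\dot A_{1,2}$ that are nonlinear in $A_{1,2}$ have weight at least six. For $(B,U_0)$ within $O(\eta)$ of the above point, the small eigenvalue of this block is $-\Gamma\eta+O(\eta^2)$, with
\[
\Gamma=|\beta_3|(2b-\tau_3/2)U_*^2/a>0 .
\]
Now take any $\alpha,\lambda>0$ and set $\omega=\Gamma\eta/\alpha$. By the implicit function theorem we can choose $(B,U_0)$ so that the exact $(\re V,\theta)$ block has trace $-\lambda\omega$ and determinant $-\omega^2$. With this choice $M$ tends to $b-\tau_3/2>0$. Thus $\mu>0$, and (i) holds.

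At $\eta=0$ the equilibrium has the eigenvalues $-2a$, $-\tau_3$ and a triple zero. Equation~\eqref{five} therefore has an attracting three-dimensional center manifold, which is a graph over $(U,\re V,\theta)$. By symmetry it lies in $\im V=0$. At $\eta=0$ its Taylor series is $\xi=1$, and the flow on it is
\[
U'=-\gamma\theta V,\quad V'=-\tau_3V-\gamma\theta U,\quad \theta'=\tau_3\theta+4\tau UV .
\]
Eliminating $V=(\theta'-\tau_3\theta)/(4\tau U)$ gives
\[
\theta''=(\tau_3^2-4\gamma\tau U^2)\theta+\frac{U'}{U}(\theta'-\tau_3\theta),\quad
U'=\frac{\gamma\theta(\tau_3\theta-\theta')}{4\tau U}.
\]
For small $\eta$ we likewise use $\theta$, $\theta'$ and $\zeta=U-U_0$ as coordinates. The symmetry $(\theta,\theta')\to(-\theta,-\theta')$ and the known linear part force
\begin{equation}\label{three}
\begin{aligned}
\theta''={}&\omega^2\theta-\lambda\omega\theta'-h_1\theta\zeta\\
&+O(|\theta'\zeta|+|\theta|\zeta^2+|\theta|^3+|\theta'|^3),\\
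\zeta'={}&-[\alpha\omega+O(\eta^2)]\zeta+h_2\theta^2\\
&+O(\zeta^2+|\theta\theta'|+\theta'^2+|\zeta|\theta^2+\theta^4).
\end{aligned}
\end{equation}
As $\eta\to0$, $h_1\to8\gamma\tau U_*>0$ and $h_2\to\gamma\tau_3/(4\tau U_*)>0$. Finally set
\[
\theta=\Big(\frac{\omega^3}{h_1h_2}\Big)^{1/2}X,\quad
\theta'=\omega\Big(\frac{\omega^3}{h_1h_2}\Big)^{1/2}Y,\quad
\zeta=\frac{\omega^2Z}{h_1},
\]
and take $\omega\eta^2t$ as the time. Equation~\eqref{three} becomes Eq.~\eqref{shim}, with an error that is $O(\eta)$ in $C^2$ on every bounded set. As $\eta\to0$, each such set shrinks into the region where both reductions are valid.

Choose $(\alpha,\lambda)$ as in Ref.~\cite{CTZ} and fix a small $\eta$. The three-dimensional flow then has a Lorenz attractor. Both center manifolds attract exponentially, so an open set of solutions of Eq.~\eqref{kin} approaches it modulo translations. The drift along the translations vanishes on $\im V=0$ by inversion symmetry. Since $\im V$ decays exponentially, each of these solutions also settles on a definite translate. The solutions are positive because $f$ is uniformly close to $\rho^*/2\pi$.

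If one of them converges to a steady state, it eventually enters the local stable manifold of the torus of translated saddles, which is a hypersurface. By backward uniqueness for the adjoint linearized equation, the derivative of the solution map has dense range. The preimages of this hypersurface at integer times are therefore hypersurfaces~\cite{CM}, and their union is meagre. This proves (ii) for the chosen parameters.

Now vary $D_0$, the density, $\bk_1$ and $\bk_2$ slightly and arbitrarily. The reflection symmetry may be lost, but translations and inversion remain. The first center manifold depends smoothly on these parameters. The second is normally hyperbolic, so it persists with a $C^2$-close vector field. The Lorenz attractor therefore persists. So does (i), which is a strict inequality on a compact circle. This proves that (i) and (ii) hold on an open set.

For (iii), fix $D_0$ and one of these densities. The admissible pairs $(\bk_1,\bk_2)$ form a nonempty open set. For every sufficiently large $L$, this set contains a pair of vectors from $(2\pi/L)\mathbb Z^2$. The functions whose Fourier modes lie in the lattice generated by that pair form an invariant subspace in the square of side $L$. This subspace contains the Lorenz set, so the entropy is positive. If $0\le w_2<w_*$, only the sign of $\tau_3$ changes in Eq.~\eqref{signs}, and then $h_2<0$. We take $\eta<0$, so that $\omega^3/(h_1h_2)$ is again positive. The same calculation gives Eq.~\eqref{shim} with time reversed, on a manifold that is normally hyperbolic but no longer attracting. Time reversal preserves the entropy, so (iii) follows in this case too.

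For (iv), choose $(\alpha,\lambda)=(1,2)$ instead. The equilibria $(\pm1,0,1)$ of Eq.~\eqref{shim} have the characteristic polynomial $\sigma^3+3\sigma^2+2\sigma+2$, whose roots all have negative real parts. They persist as stable steady states of Eq.~\eqref{kin} with $A_3\ne0$, while (i) still holds. In a finite box, therefore, the instability of the homogeneous states does not by itself imply the endless evolution inferred from it in Ref.~\cite{SM}.

The signs in Eq.~\eqref{signs} describe a simple cycle. The main band $A_3$ turns the director away from its own axis, since $\tau_3>0$. The tilt favors one of the two oblique bands, which turns the director back, since $\gamma\tau>0$. Each swing also strengthens the oblique pair $U$, and $U$ then relaxes slowly through its resonance with the main band. On the attractor the director switches irregularly between the two sides of the band axis. The terms that make up $\chi$ are the two that Cai {\it et al.}~\cite{Cai} found to separate their subclasses of dry active nematics. Equation~\eqref{taus} gives this distinction in closed form for weak bands.

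In summary, the deterministic kinetic equation of active nematics has a robust strange attractor for excluded-volume alignment, and chaotic solutions in all sufficiently large square boxes. The comparison with Lorenz's flow made in Ref.~\cite{SM} is thus exact in an open range of parameters. The proof requires small $D_0$, for which we give no explicit bound, and the attractor has small amplitude. We have not shown that it remains attracting in larger boxes, or that the infinite system has no stable steady state. Whether the entropy grows in proportion to the area also remains open.

\end{document}
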